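\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nphi}{\mathcal N_{\varphi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks[4]

\begin{document}

\title[Isolated points and components]
{Restricted counting functions and the topology of the space of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

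\begin{abstract}
We characterize the symbols of bounded valence which induce an isolated composition operator on the Hardy space or on a weighted Bergman space of the disc. On the Bergman spaces, we also determine all the components of the space of composition operators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Description of the results}

Let $H^2$ be the Hardy space of the unit disc $\DD$ and, for $\alpha>-1$, let $A^2_\alpha$ be the Bergman space of holomorphic functions on $\DD$ with norm
$$\|f\|_\alpha^2=(\alpha+1)\int_\DD|f(z)|^2(1-|z|^2)^\alpha dA(z),$$
where $dA$ is the normalized area measure. We put $A^2_{-1}=H^2$. Each element $\varphi$ of the set $\Sc$ of holomorphic self-maps of $\DD$ induces a bounded operator $C_\varphi f=f\circ\varphi$ on these spaces. We write $\mathcal C(A^2_\alpha)$ for the set of all such operators, with the distance given by the operator norm.

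Berkson \cite{Be} discovered that $C_\varphi$ is an isolated point of $\mathcal C(H^2)$ when $|\varphi|=1$ on a subset of positive measure of the circle $\TT$. This led to two problems, posed for $H^2$ by Shapiro and Sundberg \cite{SS} and studied for all $\alpha\geq-1$ by MacCluer \cite{Mc}: which composition operators are isolated, and what are the components? Both have been solved on $H^\infty$ (see \cite{MOZ}, \cite{HIZ}). On the spaces $A^2_\alpha$ we are only aware of partial answers.

Regarding isolation, it is proved in \cite{SS} that if $C_\varphi$ is isolated in $\mathcal C(H^2)$, then $\varphi$ is an extreme point of the unit ball of $H^\infty$, that is, $\log(1-|\varphi|)\notin L^1(\TT)$. The same paper shows that the converse is false in general, and true for sufficiently regular univalent maps. Regarding components, two symbols in the same component have the same angular derivatives \cite{Mc}, so that for $\alpha>-1$ the compact composition operators form a component. This last fact fails on $H^2$ \cite{GGNS}. Further results concern symbols which are regular at the boundary (like \cite{Ar}, \cite{Bo}, \cite{KM}), give sufficient conditions (\cite{Mo}, \cite{MT}), or decide on Bergman spaces whether the segment between two symbols induces a continuous path (\cite{AKT}, \cite{Dai}).

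We solve the isolation problem for all univalent symbols, with no regularity assumption, and more generally for symbols of bounded valence (those which take each value at most $n$ times, for some $n$). For $\varphi\in\Sc$, $M\geq2$ and $\veps>0$, set
$$D_\varphi(z)=\frac{1-|\varphi(z)|^2}{1-|z|^2},\qquad \Omega_M(\varphi)=\{z\in\DD:\ D_\varphi(z)<M\},$$
$$\Nphi(a)=\sum_{\varphi(z)=a}\log\frac1{|z|},\qquad E_\veps(\varphi)=\{a\in\DD:\ \Nphi(a)>\veps(1-|a|)\}.$$

\begin{theorem}\label{thm:main}
Let $\alpha\geq-1$ and let $\varphi\in\Sc$ have bounded valence. The following are equivalent:
\begin{enumerate}[(i)]
\item $C_\varphi$ is isolated in $\mathcal C(A^2_\alpha)$;
\item $\displaystyle\int_{\Omega_M(\varphi)}\frac{dA(z)}{1-|z|}=+\infty$ for some $M\geq 2$;
\item $\displaystyle\int_{E_\veps(\varphi)}\frac{dA(a)}{1-|a|}=+\infty$ for some $\veps>0$.
\end{enumerate}
For an arbitrary $\varphi\in\Sc$, (ii) still implies (i), and so does (iii) if $\alpha=-1$.
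\end{theorem}

For comparison, Shapiro's theorem \cite{Sh} says that $C_\varphi$ is compact on $H^2$ exactly when each $E_\veps(\varphi)$ is relatively compact in $\DD$.

On Bergman spaces, we solve the component problem for all symbols. Let $\rho(a,b)=|a-b|/|1-\bar ab|$ be the pseudo-hyperbolic distance.

\begin{theorem}\label{thm:components}
Let $\alpha>-1$ and $\varphi,\psi\in\Sc$. The following are equivalent:
\begin{enumerate}[(i)]
\item $C_\varphi$ and $C_\psi$ lie in the same component of $\mathcal C(A^2_\alpha)$;
\item for every $M\geq2$, $\sup\{\rho(\varphi(z),\psi(z)):\ z\in\Omega_M(\varphi)\cup\Omega_M(\psi)\}<1$;
\item $t\mapsto C_{(1-t)\varphi+t\psi}$ is continuous from $[0,1]$ into $\mathcal C(A^2_\alpha)$.
\end{enumerate}
Moreover, (i) implies (ii) for $\alpha=-1$.
\end{theorem}

We do not characterize isolation for symbols of unbounded valence on $H^2$, nor the components of $\mathcal C(H^2)$.

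Our starting point is an idea used by Bayart \cite{Ba} for Dirichlet series, after Brevig and Perfekt \cite{BP}. One counts only the preimages lying in a given region, and one applies Littlewood's inequality on a larger subdomain whose Green function dominates the distance to the boundary on that region. In \cite{Ba} the two regions are half-strips. Here they are $\Omega_M(\varphi)$ and $\Omega_{4M}(\varphi)$, and the constant turns out to be absolute. This gives both a rigidity statement and an upper bound for differences of composition operators (Section \ref{sec:counting}). To use the upper bound we must perturb a symbol which may be an extreme point, and Section \ref{sec:valence} provides the function needed for this.

\subsection{Background material}

We refer to \cite{CM} and \cite{Ga} for the standard facts below. Let $m$ be the normalized Lebesgue measure on $\TT$ and
$$d\mu(z)=\frac{dA(z)}{1-|z|^2},\qquad \tau_z(\lambda)=\frac{z-\lambda}{1-\bar z\lambda},\qquad P(z,\lambda)=|\tau_z'(\lambda)|=\frac{1-|z|^2}{|1-\bar z\lambda|^2}$$
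for $z\in\DD$, $\lambda\in\overline\DD$. We write $P[g]$ for the Poisson integral of $g$, and $\DD(z,r)=\{\lambda:\rho(z,\lambda)<r\}$. If $\rho(a,b)\leq r<1$, then $1-|a|$, $1-|b|$ and $|1-\bar ab|$ are comparable, with constants depending on $r$, and
\begin{equation}\label{eq:rho}
|a-b|\leq\frac r{1-r}(1-|a|^2).
\end{equation}
For $\alpha\geq-1$ we have the Littlewood--Paley estimate
\begin{equation}\label{eq:LP}
\|f\|_\alpha^2\asymp|f(0)|^2+\int_\DD|f'(z)|^2(1-|z|^2)^{\alpha+2}dA(z).
\end{equation}
Together with the sub-mean value inequality for $|f'|^2$ and Fubini's theorem, it shows that if $N\geq0$ satisfies $\int_{\DD(a,1/2)}N\,dA\leq\kappa(1-|a|)^3$ for all $a\in\DD$, then
\begin{equation}\label{eq:carleson}
\int_\DD|f'(a)|^2(1-|a|^2)^{\alpha+1}N(a)\,dA(a)\leq C_\alpha\kappa\|f\|_\alpha^2.
\end{equation}
This applies to $N=\log(1/\rho(\cdot,b))$, with $\kappa$ uniform for $b$ in a compact subset of $\DD$.

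Finally, put $\gamma=(\alpha+2)/2$. We shall use a lower bound of a familiar type (compare \cite{Mc}, \cite{Mo}):
\begin{equation}\label{eq:lower}
\rho(\varphi(z),\psi(z))\leq\|C_\varphi-C_\psi\|\,D_\varphi(z)^\gamma,\qquad z\in\DD.
\end{equation}
To get it, apply $C_\varphi-C_\psi$ to the product of $\tau_{\psi(z)}$ and of the normalized reproducing kernel at $\varphi(z)$, and use $|f(z)|\leq(1-|z|^2)^{-\gamma}\|f\|_\alpha$.

\section{On counting functions for level sets}\label{sec:counting}

Fix $\varphi\in\Sc$ and write $D=D_\varphi$, $\Omega_M=\Omega_M(\varphi)$. Note that $\Omega_M\supset\{|z|\leq1/2\}$ for $M\geq2$. The Schwarz--Pick lemma has two consequences:
\begin{itemize}
\item[{\bf (D1)}] $D(\lambda)\leq4D(z)|1-\bar z\lambda|^2/(1-|\lambda|^2)^2$ for $z,\lambda\in\DD$. In particular $D\geq D(0)/4$.
\item[{\bf (D2)}] $|\varphi'|\leq D$, so that $\frac14\Delta\log D=\frac1{(1-|z|^2)^2}-\frac{|\varphi'|^2}{(1-|\varphi|^2)^2}\geq0$.
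\end{itemize}
Indeed (D1) follows from
$$\tfrac14(1-|\varphi(\lambda)|^2)^2\leq|1-\overline{\varphi(z)}\varphi(\lambda)|^2\leq D(z)D(\lambda)|1-\bar z\lambda|^2.$$

For a Borel set $X\subset\DD$ and a function $\theta$ holomorphic on $\DD$, the restricted counting function is
$$N_\theta(X;a)=\sum_{z\in X,\ \theta(z)=a}(1-|z|^2)$$
(we take it to be zero if $\theta$ is constant). For $F\geq0$, the non-univalent change of variables reads
$$\int_XF(\theta(z))|\theta'(z)|^2(1-|z|^2)\,dA(z)=\int F(a)N_\theta(X;a)\,dA(a).$$
Littlewood's inequality states that $\mathcal N_\theta(a)\leq\log(1/\rho(a,\theta(0)))$ for $\theta\in\Sc$, and we have $N_\theta(\DD;\cdot)\leq2\mathcal N_\theta$. Our counterpart of \cite[Proposition 2.1]{Ba} applies to maps which need not send $\DD$ into itself.

\begin{proposition}\label{prop:restricted}
Let $M\geq2$.
\begin{enumerate}[a)]
\item If $\theta$ is holomorphic on $\DD$ and $\theta(\Omega_{4M})\subset\DD$, then
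$$N_\theta(\Omega_M;a)\leq4\log\frac1{\rho(a,\theta(0))},\qquad a\in\DD.$$
\item If $u\not\equiv-\infty$ is subharmonic on $\DD$ and bounded above on $\Omega_{4M}$, then $1-|z|^2$ is integrable over $\Omega_M$ with respect to the measure $\Delta u$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (D2) and the maximum principle, the component $U$ of $\Omega_{4M}$ containing $0$ is simply connected. Let $\Theta:\DD\to U$ be conformal with $\Theta(0)=0$. The function
$$V(z)=\log\frac1{|z|}-\frac{1-|\varphi(z)|^2}{4M}$$
is subharmonic on $\DD\setminus\{0\}$ and $\limsup_{|z|\to1}V(z)\leq0$. Since $\log(1/r)\leq1-r^2$ on $[1/2,1]$, we have $V\leq0$ on $\DD\setminus\Omega_{4M}$. The maximum principle gives $V\leq0$ on the other components of $\Omega_{4M}$, and $V\leq\log(1/|\Theta^{-1}|)$ on $U$. On the other hand, $\log(1/r)\geq(1-r^2)/2$ yields $V(z)\geq(1-|z|^2)/4$ on $\Omega_M$. Hence $\Omega_M\subset U$ and
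\begin{equation}\label{eq:green}
1-|z|^2\leq4\log\frac1{|\Theta^{-1}(z)|},\qquad z\in\Omega_M.
\end{equation}
Now a) follows from Littlewood's inequality for $\theta\circ\Theta$. For b), the function $u\circ\Theta$ is subharmonic and bounded above on $\DD$, so $1-|\lambda|$ is integrable for its Riesz measure. It remains to note that \eqref{eq:green} implies $1-|z|^2\lesssim1-|\Theta^{-1}(z)|$ on $\Omega_M$.
\end{proof}

Part a) lets us complexify the segment between two symbols. Outside $\Omega_M$ we gain a power of $M$, as in the treatment of Bergman spaces in \cite{Ba}.

\begin{corollary}\label{cor:difference}
Let $\alpha\geq-1$, $M\geq2$, $0<\delta\leq1/4$ and $\psi\in\Sc$. Assume that $|\psi-\varphi|\leq\delta(1-|\varphi|)$ on $\Omega_{4M}$ and that $D_\psi\geq D_\varphi/4$ on $\DD$. Put $N=N_\varphi(\DD\setminus\Omega_M;\cdot)+N_\psi(\DD\setminus\Omega_M;\cdot)$. Then
$$\|(C_\varphi-C_\psi)f\|_\alpha^2\leq C\delta^2\|f\|_\alpha^2+\frac C{M^{\alpha+1}}\int_\DD|f'(a)|^2(1-|a|^2)^{\alpha+1}N(a)\,dA(a).$$
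In particular $\|C_\varphi-C_\psi\|^2\leq C(\delta^2+M^{-\alpha-1})$. The constants depend only on $\alpha$ and $|\varphi(0)|$.
\end{corollary}

\begin{proof}
We use \eqref{eq:LP}. First, $|f(\varphi(0))-f(\psi(0))|\lesssim\delta\|f\|_\alpha$. Next, let $R=1/(2\delta)$ and $\theta_\lambda=\varphi+\lambda(\psi-\varphi)$ for complex $|\lambda|\leq R$. On $\Omega_{4M}$ we have $1-|\theta_\lambda|\geq(1-|\varphi|)/2\gtrsim1-|z|$. By Proposition \ref{prop:restricted} and \eqref{eq:carleson},
\begin{align*}
\int_{\Omega_M}|(f\circ\theta_\lambda)'|^2(1-|z|^2)^{\alpha+2}dA
&\lesssim\int_\DD|f'(a)|^2(1-|a|^2)^{\alpha+1}N_{\theta_\lambda}(\Omega_M;a)\,dA(a)\\
&\lesssim\|f\|_\alpha^2.
\end{align*}
On $\Omega_M$, Cauchy's formula gives
$$(f\circ\psi-f\circ\varphi)'=\frac1{2\pi i}\int_{|\lambda|=R}(f\circ\theta_\lambda)'\frac{d\lambda}{\lambda(\lambda-1)}.$$
Since $1/(R-1)\leq4\delta$, Minkowski's inequality shows that $\Omega_M$ contributes at most $C\delta^2\|f\|_\alpha^2$.

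Outside $\Omega_M$ we treat $f\circ\varphi$ and $f\circ\psi$ separately. For $\theta\in\{\varphi,\psi\}$ we have there $1-|z|^2\leq4(1-|\theta|^2)/M$, and the change of variables gives the second term. The last assertion follows from Littlewood's inequality and \eqref{eq:carleson}.
\end{proof}

\section{On symbols of bounded valence}\label{sec:valence}

In this section $\varphi\in\Sc$ has valence at most $n$ and $\varphi(0)=0$, so that $D\geq1$. All implied constants are absolute. We denote by $w$ the boundary function of $1-|\varphi|^2$. Our goal is the following.

\begin{proposition}\label{prop:k}
There is an absolute constant $C_0$ with the following property. If $M\geq2$ and $\mu(\Omega_{C_0nM})<+\infty$, then there exists a holomorphic function $k\not\equiv0$ on $\DD$ such that
$$|\im k|\leq1-|\varphi|^2\ \textrm{ on }\DD,\qquad |k|\leq C_0(1-|\varphi|^2)\ \textrm{ on }\Omega_M.$$
\end{proposition}

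The difficulty is that $\log w$ need not be integrable, so outer functions are not available. We first show that $w$ can be bounded below outside a set of small harmonic measure. For $L\geq2$, put
$$U_L(z)=\int_{\Omega_L}P(z,\lambda)\,d\mu(\lambda).$$

\begin{lemma}\label{lem:thick}
Let $K\geq2$, $z\in\DD$ and $L\geq KnD(z)$, with $\mu(\Omega_L)<+\infty$. Then the set
$$F=\left\{\zeta\in\TT:\ w(\zeta)<\tfrac1{16}(1-|z|^2)e^{-KU_L(z)}\right\}$$
satisfies $P[\mathbf 1_F](z)\lesssim K^{-1/2}$.
\end{lemma}

\begin{proof}
Let $b=\varphi(z)$, $\theta=\tau_b\circ\varphi\circ\tau_z$ and $X=\tau_z(\Omega_L)$. Then $\theta(0)=0$ and $\mu(X)=U_L(z)$. If $x\in\DD\setminus X$, $\lambda=\tau_z(x)$ and $a=\theta(x)$, then $\varphi(\lambda)=\tau_b(a)$ and
$$1-|x|^2=P(z,\lambda)(1-|\lambda|^2)\leq\frac4{1-|z|^2}\cdot\frac{1-|\tau_b(a)|^2}L=\frac{4D(z)}L\cdot\frac{1-|a|^2}{|1-\bar ba|^2}.$$
We sum over the at most $n$ preimages of $a$ and combine the result with Littlewood's inequality:
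$$N_\theta(\DD\setminus X;a)\lesssim\min\left(1,\frac1{K|1-\bar ba|^2}\right)\log\frac1{|a|}.$$
Since $|1-re^{it}|\gtrsim|t|$ for $0\leq r\leq1$ and $|t|\leq\pi$, the mean of this minimum on any circle centred at $0$ is $O(K^{-1/2})$. Thus \eqref{eq:LP} gives, for $j\geq1$,
$$\int_\TT|\theta|^{2j}dm\lesssim K^{-1/2}+j^2\int_X|\theta|^{2j-2}|\theta'|^2(1-|x|^2)\,dA(x).$$
Let $q=\lceil e^{KU_L(z)}\rceil$ and $H=\sum_{j\leq q}1/j$, so that $H\geq KU_L(z)$. We divide by $j$ and sum over $j\leq q$. Using the Schwarz--Pick lemma, we get
$$H\int_\TT|\theta|^{2q}dm\lesssim HK^{-1/2}+\int_X\frac{|\theta'|^2(1-|x|^2)}{(1-|\theta|^2)^2}\,dA\leq HK^{-1/2}+\mu(X)\leq2HK^{-1/2}.$$
Therefore $1-|\theta|^2\geq1/(2q)$ outside a subset of $\TT$ of measure $O(K^{-1/2})$. Wherever this inequality holds,
$$w\circ\tau_z=1-|\tau_b\circ\theta|^2\geq\frac{1-|b|^2}{8q}\geq\frac{1-|z|^2}{16}e^{-KU_L(z)}.\qedhere$$
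\end{proof}

We shall apply Lemma \ref{lem:thick} at a family of points whose Poisson kernels have a bounded weighted sum. The next two lemmas produce these points. Let $d_L(\zeta)=\dist(\zeta,\Omega_L)$ for $\zeta\in\TT$. This function is $1$-Lipschitz and at most $1/2$, and (D1) gives
\begin{equation}\label{eq:julia}
D((1-y)\zeta)\leq4L\left(1+\frac{d_L(\zeta)}y\right)^2,\qquad 0<y\leq1.
\end{equation}
From now on $M\geq2$ is fixed, and we write $d=d_M$ and $h=d_{24M}$, so that $h\leq d$. The following estimate is in the spirit of Beurling's minimum principle \cite{Beu}.

\begin{lemma}\label{lem:short}
For all $\xi\in\TT$, $\displaystyle\int_\TT\frac{h(\zeta)}{(|\zeta-\xi|+d(\zeta))^2}\,dm(\zeta)\lesssim1$.
\end{lemma}

\begin{proof}
Let $\Phi(t)=t/(M+t)$, $p(z)=1-|z|^2$, $Q=p\,\Phi(D)$ and $v=\sqrt{M/(M+D)}$. A direct computation gives
$$\Delta Q=\big(\Phi(D)-D\Phi'(D)\big)\Delta p+\Phi'(D)\Delta(1-|\varphi|^2)+p\,\Phi''(D)|\nabla D|^2.$$
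The first two terms are nonpositive and the last one equals $-8p|\nabla v|^2$. Hence $Q$ is superharmonic, and $0\leq Q\leq p$. By the Riesz decomposition,
$$\int_\DD\log\frac1{\rho(z_0,z)}\,p(z)|\nabla v(z)|^2dA(z)\lesssim p(z_0),\qquad z_0\in\DD.$$
We use $\log(1/\rho)\geq(1-\rho^2)/2$, divide by $p(z_0)$ and let $z_0\to\xi$. Fatou's lemma yields
\begin{equation}\label{eq:energy}
\int_\DD\frac{(1-|z|^2)^2|\nabla v(z)|^2}{|\xi-z|^2}\,dA(z)\lesssim1.
\end{equation}
Let $\zeta\in\TT$ with $h(\zeta)>0$. At the point $(1-y)\zeta$ we have $D\geq24M$ if $y=h(\zeta)$, whereas $D\leq16M$ if $y=d(\zeta)$, by \eqref{eq:julia}. So $v$ varies by at least $17^{-1/2}-1/5>0$ between these two points, and the Cauchy--Schwarz inequality gives
$$h(\zeta)\lesssim\int_0^{d(\zeta)}y^2|\nabla v((1-y)\zeta)|^2dy.$$
Since $|\xi-(1-y)\zeta|\leq|\zeta-\xi|+d(\zeta)$ in this range of $y$, the lemma follows from \eqref{eq:energy}.
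\end{proof}

For an arc $J$ with length $|J|<1$ and centre $\zeta_J$, let $z_J=(1-|J|)\zeta_J$.

\begin{lemma}\label{lem:arcs}
Assume that $\mu(\Omega_{400M})<+\infty$. There is a countable family of closed arcs $J$, with disjoint interiors and covering almost all of $\TT$, such that
\begin{enumerate}[a)]
\item $\dist(J,\Omega_M)\geq20|J|$;
\item $D(z_J)\lesssim M$;
\item $\sum_J|J|\log(1/|J|)<+\infty$;
\item $\sum_J|J|P(z_J,\lambda)\lesssim1$ for all $\lambda\in\overline\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:julia}, $(1-y)\zeta\in\Omega_{400M}$ for $h(\zeta)<y\leq1$. Hence $\log h\in L^1(\TT)$, and $d\geq h>0$ almost everywhere. Consider the maximal dyadic arcs $I$ such that $20|I|\leq\min_Id$. They cover $\{d>0\}$, and $20|I|\leq d\leq42|I|$ on $I$.

Fix such an arc $I$, identify it with a real interval through arc length, and define
$$\ell(x)=\int_I\frac{h(s)^2}{h(s)^2+(x-s)^2}\,ds,\qquad x\in I.$$
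This function is continuous and positive. For $x,t\in I$ it satisfies
\begin{equation}\label{eq:ell}
\frac{h(x)}{200}\leq\ell(x)\leq|I|,\qquad\int_I\ell\leq\pi\int_Ih,\qquad\ell(x)\leq4|x-t|+3\ell(t).
\end{equation}
The lower bound holds because the integrand is at least $1/2$ when $|s-x|\leq h(x)/100$, and $h(x)/100\leq|I|/2$. The second inequality is Fubini's theorem. For the third, bound the integrand by $1$ if $|s-x|\leq2|x-t|$, and use $|s-t|\leq\frac32|s-x|$ otherwise.

Let $x\in I$ and $y=\ell(x)$. By the last inequality in \eqref{eq:ell}, the semigroup property of the Poisson kernel of the half-plane, and $h(h+y)\leq2h^2+y^2$,
\begin{equation}\label{eq:local}
\begin{aligned}
\int_I\frac{\ell(t)\,dt}{\ell(t)^2+(x-t)^2}&\lesssim\int_I\frac{\ell(t)\,dt}{y^2+(x-t)^2}\\
&\leq\frac\pi y\int_I\frac{h(s)(h(s)+y)}{(h(s)+y)^2+(x-s)^2}\,ds\\
&\leq\frac\pi y\big(2\ell(x)+\pi y\big)\lesssim1.
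\end{aligned}
\end{equation}

We divide each $I$ into the maximal dyadic subarcs $J$ such that $|J|\leq\min_J\ell$. By maximality and \eqref{eq:ell}, $|J|\leq\ell\leq14|J|$ on $J$, and hence $h\lesssim|J|$ on $J$. Now a) is clear, b) follows from \eqref{eq:julia} with $L=24M$, and c) follows from $\log h\in L^1(\TT)$.

By subharmonicity of the partial sums, it suffices to prove d) for $\lambda=\xi\in\TT$. In that case
$$\sum_{J\subset I}|J|P(z_J,\xi)\asymp\int_I\frac{\ell(t)\,dt}{\ell(t)^2+|e^{it}-\xi|^2}.$$
If $\dist(\xi,I)\leq|I|$, then $19|I|\leq d(\xi)\leq43|I|$, so the number of such arcs $I$ is bounded. Each contributes $O(1)$, by \eqref{eq:local} at the point $x\in I$ closest to $\xi$. Any other arc $I$ contributes at most a constant times
$$\frac1{\dist(\xi,I)^2}\int_Ih\lesssim\int_I\frac{h(\zeta)}{(|\zeta-\xi|+d(\zeta))^2}\,dm(\zeta),$$
and Lemma \ref{lem:short} bounds the sum of these terms.
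\end{proof}

We now find $k$ by duality, as is customary in weighted approximation (see \cite{Ko}).

\begin{proof}[Proof of Proposition \ref{prop:k}]
Let $Z$ be a maximal subset of $\Omega_M$ which contains $0$ and whose points are at mutual pseudo-hyperbolic distance at least $1/2$. The discs $\DD(z,1/4)$, $z\in Z$, are disjoint and have $\mu$-measure comparable to $1-|z|^2$. By (D1), $D\lesssim M$ on them. If $C_0$ is large, we thus have $S:=\sum_{z\in Z}(1-|z|^2)<+\infty$. Let $B$ be the Blaschke product with zero set $Z$.

Let $\mathcal R$ be the space of rational functions whose poles on the Riemann sphere are simple and lie among the points $z$ and $1/\bar z$, $z\in Z\setminus\{0\}$. It is stable under $r\mapsto\overline{r(1/\bar\lambda)}$, which is complex conjugation on $\TT$. We claim that
\begin{equation}\label{eq:claim}
\sup\left\{\int_\TT\log^+|r|\,dm:\ r\in\mathcal R,\ \int_\TT|r|w\,dm\leq1\right\}<+\infty.
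\end{equation}

Take the arcs $J$ of Lemma \ref{lem:arcs}, and let $K\geq 2$ be an absolute constant to be chosen below. With $L=C_0nM$ and $C_0$ large enough in terms of $K$, Lemma \ref{lem:thick} applies at every $z_J$. Set
$$T_J=\log\frac{16}{1-|z_J|^2}+KU_L(z_J),\qquad F_J=\{\zeta\in J:\ w(\zeta)<e^{-T_J}\}.$$
Since $P(z_J,\cdot)\gtrsim1/|J|$ on $J$, we have $m(F_J)\lesssim K^{-1/2}|J|$. Property d) gives $\sum_J|J|U_L(z_J)\lesssim\mu(\Omega_L)$. With c), this shows that $T:=\sum_J|J|T_J<+\infty$.

Let $r$ be as in \eqref{eq:claim} and let $\sigma=\log^+|r|$, a bounded function on $\TT$. On $J\setminus F_J$ we have $\sigma\leq T_J+|r|w$. To deal with $F_J$, we prove that
\begin{equation}\label{eq:sup}
\sup_J\sigma\lesssim P[\sigma](z_J)+\sum_{z\in Z}(1-|z|^2)P(z_J,z).
\end{equation}
As $B\mathcal R\subset H^\infty$, both $\log|r(\lambda)|$ and $\log|r(1/\bar\lambda)|$ are at most $P[\sigma](\lambda)+\log(1/|B(\lambda)|)$ for $\lambda\in\DD$. Let $\zeta\in J$ and $W=\{\lambda:|\lambda-\zeta|<|J|\}$. By a), $r$ has no pole in $W$. Reflection in $\TT$ maps $W\setminus\overline\DD$ into $W\cap\DD$ with Jacobian comparable to $1$, so the sub-mean value inequality gives
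$$\sigma(\zeta)\lesssim\frac1{|J|^2}\int_{W\cap\DD}\left(P[\sigma]+\log\frac1{|B|}\right)dA.$$
For $\xi\in\TT$ we have $|J|^{-2}\int_{W\cap\DD}P(\lambda,\xi)\,dA(\lambda)\lesssim P(z_J,\xi)$. Indeed, if $|\xi-\zeta|\leq2|J|$ this follows from $P(\lambda,\xi)\leq2/|\lambda-\xi|$, and otherwise $P(\lambda,\xi)\lesssim P(z_J,\xi)$ on $W\cap\DD$. For $z\in Z$ and $\lambda\in W\cap\DD$, the inequality $|z-\zeta|\geq20|J|$ yields
$$\log\frac1{\rho(\lambda,z)}\leq\frac{(1-|z|^2)(1-|\lambda|^2)}{2|z-\lambda|^2}\lesssim(1-|z|^2)P(z_J,z).$$
This proves \eqref{eq:sup}. Summing over $J$ and using d) again, we obtain
$$\int_\TT\sigma\,dm\leq T+1+\sum_Jm(F_J)\sup_J\sigma\leq T+1+CK^{-1/2}\left(\int_\TT\sigma\,dm+S\right),$$
where $C$ is absolute and independent of $K$ and $C_0$. We choose $K$ so that $CK^{-1/2}\leq1/2$, and \eqref{eq:claim} follows.

The Khinchin--Ostrowski argument now shows that $\mathcal R$ is not dense in $L^1(w\,dm)$. By \eqref{eq:claim} for constant $r$, the set $\{w>0\}$ has positive measure. Split it into two sets $Y_0,Y_1$ of positive measure, and suppose that $r_j\in\mathcal R$ tends to $\frac12\mathbf 1_{Y_1}$ in $L^1(w\,dm)$. For large $j$, \eqref{eq:claim} applies to $r_j$ and to $r_j-\frac12$. These sequences tend to $0$ in measure on $Y_0$ and on $Y_1$ respectively. Since $\log|Br|\leq P[\log|r|]$ for $r\in\mathcal R$, both $Br_j$ and $B(r_j-\frac12)$ tend to $0$ pointwise on $\DD$. This is absurd because $B\not\equiv0$.

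By the Hahn--Banach theorem there is a nonzero function $g$ on $\TT$ with $|g|\leq w$ and $\int_\TT rg\,dm=0$ for all $r\in\mathcal R$. As $\mathcal R$ is stable under conjugation, we may take $g$ real. The function
$$k(z)=i\int_\TT\frac{\zeta+z}{\zeta-z}\,g(\zeta)\,dm(\zeta)$$
is not identically zero, vanishes on $Z$, and satisfies $|\im k|\leq P[w]\leq1-|\varphi|^2$. Finally let $\lambda\in\Omega_M$ and pick $z\in Z$ with $\rho(z,\lambda)<1/2$. By the Schwarz--Pick lemma, $|\im k|\lesssim1-|\varphi(\lambda)|^2$ on $\DD(z,3/4)$. The Borel--Carath\'eodory inequality for $k\circ\tau_z$ gives $|k(\lambda)|\lesssim1-|\varphi(\lambda)|^2$.
\end{proof}

\section{Isolated points and components}

\subsection{Isolation on Hardy and Bergman spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\tau$ is an automorphism of $\DD$, then $C_{\tau\circ\varphi}=C_\varphi C_\tau$ with $C_\tau$ invertible, $D_{\tau\circ\varphi}\asymp D_\varphi$ and $\mathcal N_{\tau\circ\varphi}\circ\tau=\Nphi$. So we may assume that $\varphi(0)=0$.

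\smallskip
\emph{(ii) implies (i), for any symbol.} Let $\psi\neq\varphi$ satisfy $\|C_\varphi-C_\psi\|<(4M)^{-\gamma}$. By \eqref{eq:lower} and \eqref{eq:rho}, the subharmonic function
$$u(z)=\log\frac{|\varphi(z)-\psi(z)|}{1-|z|^2}$$
is bounded above on $\Omega_{4M}$. Since $\Delta u\geq4(1-|z|^2)^{-2}$, Proposition \ref{prop:restricted} gives $\mu(\Omega_M)<+\infty$. Under (ii) there is therefore no such $\psi$.

\smallskip
\emph{(i) implies (ii), for valence at most $n$.} Assume that all the sets $\Omega_L$ have finite $\mu$-measure. Fix $M\geq2$, let $k$ be given by Proposition \ref{prop:k} for $4M$, and define
$$\psi=\frac\varphi{1+tk^2},\qquad0<t\leq\frac18.$$
We have $\re k^2=|k|^2-2(\im k)^2\geq|k|^2-4(1-|\varphi|)$, so that
$$|1+tk^2|\geq t|k|^2+\frac{1+|\varphi|}2.$$
Consequently $\psi\in\Sc$, $\psi\neq\varphi$, and
\begin{equation}\label{eq:cone}
|\varphi-\psi|\leq\frac{t|k|^2}{|1+tk^2|}\leq1-|\psi|\quad\textrm{on }\DD.
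\end{equation}
It follows that $1-|\varphi|\leq2(1-|\psi|)$, hence $D_\psi\geq D_\varphi/4$. It also follows that $|\varphi-\psi|\leq4C_0^2t(1-|\varphi|)$ on $\Omega_{4M}$. Thus Corollary \ref{cor:difference} applies for small $t$, and we have to estimate the two counting functions restricted to $\DD\setminus\Omega_M$. For $\varphi$, the bound on the valence gives
\begin{equation}\label{eq:Nphi}
N_\varphi(\DD\setminus\Omega_M;a)\leq\frac nM(1-|a|^2).
\end{equation}
The valence of $\psi$ may be unbounded, but we shall prove that, for all $a\in\DD$,
\begin{equation}\label{eq:Npsi}
\int_{\DD(a,1/2)}N_\psi(\DD\setminus\Omega_M;\cdot)\,dA\lesssim\left(\frac nM+t\right)(1-|a|)^3.
\end{equation}

The left-hand side equals $\int_Y|\psi'|^2(1-|z|^2)\,dA$, where $Y=\psi^{-1}(\DD(a,1/2))\setminus\Omega_M$. By \eqref{eq:cone}, $|\varphi-a|\lesssim1-|a|$ on $Y$. Differentiating $\psi$ and using \eqref{eq:cone} and $|1+tk^2|\geq1/2$, we also get
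$$|\psi'|^2\lesssim|\varphi'|^2+t(1-|a|)|k'|^2\quad\textrm{on }Y.$$
By \eqref{eq:Nphi}, the first term contributes $O(\frac nM(1-|a|)^3)$. For the second, put $y=\im k$ and $G=1/(1-\bar a\varphi)$, so that $|yG|\leq2$ and $|\nabla y|=|k'|$. Then
$$\Delta(y^2|G|^2)\geq2|k'G|^2-8|k'G||yG'|+4|yG'|^2\geq|k'G|^2-12|yG'|^2,$$
while $|yG'|^2\leq4|G'/G|^2=\Delta|\log G|^2$. So the nonnegative function $y^2|G|^2+12|\log G|^2$ has Laplacian at least $|k'G|^2$. By Littlewood's subordination principle its circular means are at most $4+2\pi^2$. Green's formula now gives
$$\int_\DD|k'G|^2(1-|z|^2)\,dA\lesssim1.$$
As $|G|\gtrsim1/(1-|a|)$ on $Y$, this proves \eqref{eq:Npsi}.

Combining Corollary \ref{cor:difference}, \eqref{eq:Nphi}, \eqref{eq:Npsi} and \eqref{eq:carleson}, we find
\begin{equation}\label{eq:upper}
\limsup_{t\to0}\|C_\varphi-C_\psi\|^2\leq C_\alpha\,nM^{-\alpha-2}.
\end{equation}
Since $M$ is arbitrary, $C_\varphi$ is not isolated.

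\smallskip
\emph{(ii) and (iii) are equivalent, for valence at most $n$.} If $a\in E_\veps(\varphi)$ and $|a|\geq1/2$, then some preimage $z$ of $a$ satisfies $1-|z|^2\geq\log(1/|z|)>\veps(1-|a|)/n$. Hence $a\in\varphi(\Omega_M)$ for $M\geq2n/\veps$. By (D2),
$$\mu(\varphi(\Omega_M))\leq\int_{\Omega_M}\frac{|\varphi'|^2}{1-|\varphi|^2}\,dA\leq M\mu(\Omega_M),$$
so (iii) implies (ii). Conversely, (D2) and $D\geq1$ give
$$\mu(\Omega_M)\leq\frac14\int_{\Omega_M}(1-|z|^2)\Delta\log D\,dA+n\,\mu(\varphi(\Omega_M)).$$
The integral is finite by Proposition \ref{prop:restricted}, and $\varphi(\Omega_M)\subset E_{1/(2M)}(\varphi)$. So (ii) implies (iii).

\smallskip
\emph{(iii) implies (i) on $H^2$, for any symbol.} Let $f_a(z)=(1-|a|^2)^{3/2}(1-\bar az)^{-2}$, whose norm is at most $2$, and let $E=E_\veps(\varphi)\cap\{|a|\geq3/4\}$. The function $\Nphi$ satisfies the sub-mean value inequality on discs avoiding $\varphi(0)$ (see \cite{Sh}). Using the disc with centre $a$ and radius $(1-|a|)/2$, we get
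$$\|f_a\circ\varphi\|_{H^2}^2\geq2\int_\DD|f_a'|^2\Nphi\,dA\gtrsim\veps,\qquad a\in E.$$
Suppose that $\psi\neq\varphi$ and $\|C_\varphi-C_\psi\|\leq1/R$, where $R\geq1$. Let $X_a$ be the subset of $\TT$ where both $|1-\bar a\varphi|$ and $|1-\bar a\psi|$ are at most $R(1-|a|^2)$. If $e_a$ is the normalized reproducing kernel at $a$, then on $\TT\setminus X_a$,
$$|f_a\circ\varphi|\leq\frac{|e_a\circ\varphi|+|e_a\circ\psi|}R+|f_a\circ\varphi-f_a\circ\psi|.$$
The right-hand side has $L^2$-norm at most $5/R$, and $|f_a|^2\leq8/(1-|a|)$. So if $R$ is large enough in terms of $\veps$, then $m(X_a)\gtrsim\veps(1-|a|)$ for all $a\in E$. On $X_a$ we have $|\varphi-a|\leq2R(1-|a|)$ and $|\varphi-\psi|\leq4R(1-|a|)$. By Fubini's theorem,
$$\veps\mu(E)\lesssim\int_E\frac{m(X_a)}{(1-|a|)^2}\,dA(a)\lesssim R\int_\TT\log\frac{4R}{|\varphi-\psi|}\,dm<+\infty,$$
which contradicts (iii).
\end{proof}

\begin{remark}
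The proof is quantitative. Let $\varphi(0)=0$, let $\varphi$ have valence at most $n$, and put $M^*=\inf\{M\geq2:\mu(\Omega_M)=+\infty\}$. The first step and \eqref{eq:upper}, which only requires $\mu(\Omega_{4C_0nM})<+\infty$, give
$$(4M^*)^{-\gamma}\leq\inf_{\psi\neq\varphi}\|C_\varphi-C_\psi\|\leq C_{\alpha,n}(M^*)^{-\gamma}.$$
\end{remark}

\begin{remark}
If $\varphi'$ is bounded, then for $M$ large $\Omega_M$ contains every point $(1-y)\zeta$ with $1-|\varphi(\zeta)|<y\leq1$. Hence (ii) holds when $\varphi$ is an extreme point. In view of the necessary condition of \cite{SS}, a Lipschitz symbol of any valence is isolated in $\mathcal C(H^2)$ if and only if it is an extreme point.
\end{remark}

\subsection{Components on Bergman spaces}

To separate two symbols we adapt MacCluer's argument \cite{Mc}. The angular derivative at a boundary point is replaced by that of a rescaled limit, taken along an arbitrary sequence in $\Omega_M$.

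\begin{proof}[Proof of Theorem \ref{thm:components}]
Clearly (iii) implies (i).

\smallskip
\emph{(i) implies (ii), for $\alpha\geq-1$.} If (ii) fails, we may assume that there are $M$ and points $z_j\in\Omega_M(\varphi)$ with $\rho(\varphi(z_j),\psi(z_j))\to1$. Then $|z_j|\to1$ and $|\varphi(z_j)|\to1$. Write $z_j=(1-y_j)\zeta_j$ with $\zeta_j=z_j/|z_j|$, and put $\xi_j=\varphi(z_j)/|\varphi(z_j)|$. For $\re s>0$ let $z_j(s)=(1-y_js)\zeta_j$. This point lies in $\DD$ for large $j$, locally uniformly in $s$, and $\rho(z_j(s),z_j)\to|s-1|/|s+1|<1$.

From now on, limits in $j$ are taken along a fixed free ultrafilter. Let
$$\mathcal B=\{\theta\in\Sc:\ \lim_j\rho(\theta(z_j),\varphi(z_j))<1\},$$
so that $\varphi\in\mathcal B$ and $\psi\notin\mathcal B$. For $\theta\in\mathcal B$, define
$$\hat\theta(s)=\lim_j\frac{1-\overline{\xi_j}\,\theta(z_j(s))}{y_j}.$$
The functions on the right have positive real part, and by \eqref{eq:rho} their values at $s=1$ are bounded along the ultrafilter. So $\hat\theta$ is a well-defined holomorphic function on the right half-plane. For $\theta,\chi\in\mathcal B$,
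\begin{equation}\label{eq:limits}
\lim_jD_\theta(z_j(s))=\frac{\re\hat\theta(s)}{\re s},\qquad
\lim_j\rho\big(\theta(z_j(s)),\chi(z_j(s))\big)=\left|\frac{\hat\theta(s)-\hat\chi(s)}{\overline{\hat\theta(s)}+\hat\chi(s)}\right|.
\end{equation}
By (D1), the number $c(\theta)=\inf_s\re\hat\theta(s)/\re s$ is positive. By the Julia--Wolff theorem, $\hat\theta(Rs)/R\to c(\theta)s$ as $R\to+\infty$.

Let $c=c(\varphi)$ and $\mathcal B_c=\{\theta\in\mathcal B:c(\theta)=c\}$. Take $\theta\in\mathcal B_c$ and $\chi\in\Sc$ with $\kappa:=c^\gamma\|C_\theta-C_\chi\|<1$. By \eqref{eq:lower} and the first formula in \eqref{eq:limits}, $\lim_j\rho(\theta(z_j(R)),\chi(z_j(R)))<1$ for some large $R>0$. The Schwarz--Pick lemma and the triangle inequality for the hyperbolic distance then show that $\chi\in\mathcal B$. We now apply \eqref{eq:lower} at $z_j(Rs)$, take the limit in $j$, and let $R\to+\infty$:
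$$|c-c(\chi)|\,|s|\leq\kappa\,|c\bar s+c(\chi)s|,\qquad\re s>0.$$
Letting $s\to i$ gives $c(\chi)=c$. Thus $\{C_\theta:\theta\in\mathcal B_c\}$ contains the open ball of radius $c^{-\gamma}$ around each of its points. It is therefore open and closed, and it contains $C_\varphi$ but not $C_\psi$.

\smallskip
\emph{(ii) implies (iii), for $\alpha>-1$.} Let $\theta_t=(1-t)\varphi+t\psi$. By symmetry it suffices to prove continuity at a point $t\in[0,1/2]$. Fix $M\geq2$. The map $\theta\mapsto D_\theta(z)$ is concave and positive, so $D_{\theta_t}\geq D_\varphi/2$ and $\Omega_{4M}(\theta_t)\subset\Omega_{8M}(\varphi)$. By (ii) and \eqref{eq:rho}, there is a constant $K_M$ such that
$$|\theta_s-\theta_t|\leq K_M|s-t|(1-|\theta_t|)\quad\textrm{on }\Omega_{4M}(\theta_t).$$
For $s\in[0,1]$ close to $t$, $\theta_s$ is the midpoint of $\theta_t$ and $\theta_{2s-t}\in\Sc$, so that $D_{\theta_s}\geq D_{\theta_t}/2$. Corollary \ref{cor:difference} yields
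$$\limsup_{s\to t}\|C_{\theta_s}-C_{\theta_t}\|^2\leq CM^{-\alpha-1}$$
with $C$ independent of $M$, and we let $M\to+\infty$.
\end{proof}

\begin{corollary}
For $\alpha>-1$, the components of $\mathcal C(A^2_\alpha)$ are path connected. The corresponding sets of symbols are convex and do not depend on $\alpha$.
\end{corollary}

\subsection{Concluding remarks}

\begin{remark}
For $\alpha>-1$, isolation of an arbitrary symbol is a boundary uniqueness property: $C_\varphi$ is isolated if and only if, for some $M$, the only $\psi\in\Sc$ with $\psi-\varphi=O(1-|z|)$ on $\Omega_M(\varphi)$ is $\varphi$ itself. This condition is sufficient by \eqref{eq:lower} and \eqref{eq:rho}. It is necessary by Corollary \ref{cor:difference}, applied to $\varphi$ and $(1-t)\varphi+t\psi$ with $t$ small.
\end{remark}

\begin{question}
Which condition characterizes the isolated points of $\mathcal C(H^2)$ when the valence of the symbol is unbounded?
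\end{question}

\begin{question}
Condition (ii) of Theorem \ref{thm:components} is not sufficient on $H^2$: it holds for a constant and an inner function with no finite angular derivative, and the latter is isolated by \cite{Be}. Is it sufficient when both symbols are univalent?
\end{question}

\end{document}
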